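# The compressible Euler system with damping below the critical regularity: global well-posedness and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crin-Barat and Song proved global well-posedness of the damped compressible Euler system, uniformly in the relaxation time, for data small in $\dot B^{d/p}_{p,1}$ ($p<\infty$) at low frequencies and in $\dot B^{d/2+1}_{2,1}$ at high frequencies. We show that $d/2+1$ is not the true threshold when $d\ge2$. If the vorticity lies in $B^0_{\infty,1}$, the density and the potential part of the velocity need only $s\ge 11/6$ derivatives in $L^2$ for $d=2$, and $s>d/2+2/3$ for $d\ge3$. The solenoidal part needs only $d/2$. We also remove the low-frequency Besov condition: a slowly varying density may range over any compact subinterval of $(0,\infty)$, with no limit at infinity. For $d\le3$ the threshold $(2d+7)/6$ is sharp: below it, there are arbitrarily small data with no strong solution on any time interval. Our solutions converge to the porous medium flow in the relaxation limit.

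## 1. Introduction

### 1.1. Presentation of the model

In the diffusive scaling, an isentropic gas with friction in $\mathbb R^d$ obeys
$$\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)=0,\qquad \varepsilon^2\partial_t(\rho^\varepsilon u^\varepsilon)+\varepsilon^2\operatorname{div}(\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon)+\nabla P(\rho^\varepsilon)+\rho^\varepsilon u^\varepsilon=0. \tag{1.1}$$
Here $\varepsilon>0$ and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. Any other positive constant in front of $\rho^\gamma$ is removed by a dilation. The formal limit $\varepsilon\to0$ is the porous medium equation
$$\partial_t\mathcal N-\Delta P(\mathcal N)=0, \tag{1.2}$$
with velocity given by Darcy's law.

### 1.2. Literature review

Damping prevents shocks for small smooth data, but not for large ones [17]. Crin-Barat and Danchin [5] treated (1.1) uniformly in $\varepsilon$, with low frequencies in $\dot B^{d/p}_{p,1}$ for a restricted range of $p$ and high frequencies in $\dot B^{d/2+1}_{2,1}$. Crin-Barat and Song [6] reached all $p\in[2,\infty)$, and Zhang, Sui and Li [24] treated $p<2$. Smooth solutions with some large norms were obtained by Peng [14] in the isothermal case, and by Chen et al. [4]. To our knowledge, all global results on strong solutions in dimension $d\geq2$ require at least $d/2+1$ derivatives in $L^2$.

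Without damping, the *local* theory goes lower. Bahouri and Chemin [2] and Tataru [21] used Strichartz estimates with loss for quasilinear wave equations, and Smith and Tataru [20] obtained the optimal result in low dimensions; see Lindblad [12] for sharpness. Rough flows with vorticity were constructed by Disconzi, Luo, Mazzone and Speck [8], Wang [22], Andersson and Zhang [1], and Zhang [23]. These works assume additional differentiability of the vorticity.

### 1.3. Aims of the paper

We ask how much of the two hypotheses of [6, Theorem 2.1] is needed. We lower the high-frequency exponent, to its optimal value when $d\le3$, and replace the low-frequency hypothesis by a condition of slow variation.

## 2. Main results

### 2.1. Reformulation of the system

The change of unknowns
$$(\rho,u)(t,x)=(\rho^\varepsilon,\varepsilon u^\varepsilon)(\varepsilon^2t,\varepsilon x) \tag{2.1}$$
reduces (1.1) to $\varepsilon=1$. We work with $(\rho,u)$, so no constant depends on $\varepsilon$. Set $\kappa=(\gamma-1)/2$, $a=\rho^\kappa=1+\kappa c$ and $U=(c,u)$. The system becomes
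$$\mathcal DU=0,\qquad \mathcal D=D_t+aL+M,\qquad D_t=\partial_t+u\cdot\nabla, \tag{2.2}$$
where $L(\phi,\psi)=(\operatorname{div}\psi,\nabla\phi)$ and $M(\phi,\psi)=(0,\psi)$.

A *strong solution* on $[0,T]$ is a continuous distributional solution with $\rho>0$ and $\nabla(\rho,u)\in L^1(0,T;L^\infty_{\rm loc})$.

### 2.2. Functional spaces

We use the Littlewood–Paley operators $\dot\Delta_j$, $\dot S_j$ of [3, Chapter 2], built on a cutoff $0\le\chi\le1$ equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Write
$$f_j=\dot\Delta_jf,\qquad \tilde\Delta_j=\sum_{|l-j|\le2}\dot\Delta_l,\qquad f^\ell=\dot S_0f,\qquad \|f\|^\ell_{\dot B^\sigma_{p,1}}=\sum_{j<0}2^{j\sigma}\|f_j\|_{L^p}.$$
Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$, $\mathbb P=1-\mathbb Q$ and $B_y=B(y,1)$. For $2\le p\le\infty$, put
$$\|f\|_{E_p}=\big\|\,\|f\|_{L^2(B_y)}\big\|_{L^p_y},\qquad \operatorname{osc}f=\sup_{|x-y|\le1}|f(x)-f(y)|.$$
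Thus $E_\infty$ is the uniformly local space used by Kato [9], and $L^r\hookrightarrow E_p\hookrightarrow E_\infty$ for $2\le r\le p$. Bernstein's inequality gives $\|f_j\|_{E_p}\simeq\|f_j\|_{L^p}$ for $j\le0$, and $\|f_j\|_{L^\infty}\lesssim2^{jd/2}\|f_j\|_{E_\infty}$ for $j\ge0$. Define
$$\begin{aligned}
\|(\rho,u)\|^h_{s,p}&=\sum_{j\ge0}\Big(2^{js}\|(\rho_j,\mathbb Qu_j)\|_{E_p}+2^{jd/2}\|\mathbb Pu_j\|_{E_p}\Big),\\
\|(\rho,u)\|_{\mathbb X^s}&=\operatorname{osc}\rho+\|u\|_{L^\infty}+\|(\rho,u)\|^h_{s,\infty}+\sum_{j\ge0}2^j\|\mathbb Pu_j\|_{L^\infty},\\
\|(\rho,u)\|_{s,p}&=\|\rho-1\|^\ell_{\dot B^{d/p}_{p,1}}+\|u\|^\ell_{\dot B^{d/p+1}_{p,1}}+\|(\rho,u)\|^h_{s,p}.
\end{aligned}$$
An explicit subscript $0$ on an unknown always denotes its initial value.

### 2.3. Main results

We call $s$ *admissible* if $s\le d/2+1$ and
$$s\ge\tfrac32\quad(d=1),\qquad s\ge\tfrac{11}6\quad(d=2),\qquad s>\tfrac d2+\tfrac23\quad(d\ge3).$$

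**Theorem 2.1.** *Let $d\ge1$, $p\in[2,\infty]$, $0<\rho_-\le1\le\rho_+<\infty$, and let $s$ be admissible. There are $\eta_0,C>0$ with the following property. Suppose that*
$$\rho_-\le\rho_0\le\rho_+,\qquad \|(\rho_0,u_0)\|_{\mathbb X^s}\le\eta\le\eta_0. \tag{2.3}$$

*(i) There is a unique global strong solution. It satisfies*
$$\inf\rho_0-C\eta^{1/4}\le\rho\le\sup\rho_0+C\eta^{1/4}, \tag{2.4}$$
$$\|(\rho,u)(t)\|_{\mathbb X^s}+\sup_y\|\nabla(\rho,u)\|_{L^2(t,t+1;L^\infty(B_y))}\le C(t+\eta^{-1})^{-1/2}. \tag{2.5}$$

*(ii) If also $\|\rho_0-1\|_{L^\infty}\le\eta$, then*
$$\begin{aligned}\sup_{t\geq0}\|(\rho,u)(t)\|_{s,p}&+\int_0^\infty\Big(\|\rho\|^\ell_{\dot B^{d/p+2}_{p,1}}+\|u\|^\ell_{\dot B^{d/p+1}_{p,1}}+\|(\rho,u)\|^h_{s,p}\Big)dt\\&\le C\Big(\|(\rho_0,u_0)\|_{s,p}+\|(\rho_0-1,u_0)\|_{L^\infty}\Big).\end{aligned} \tag{2.6}$$

**Remark 2.1.** In the original variables, with high frequencies meaning $2^j\gtrsim\varepsilon^{-1}$, the theorem applies whenever
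$$\|(c_0^\varepsilon,\varepsilon u^\varepsilon_0)\|_{L^\infty}+\varepsilon^{s-\frac d2}\|(c_0^\varepsilon,\varepsilon u_0^\varepsilon)\|^{h}_{\dot B^s_{2,1}}+\varepsilon^2\|\operatorname{curl}u_0^\varepsilon\|^{h}_{\dot B^0_{\infty,1}}\ll1 .$$
This quantity is controlled by the norms in [6, Theorems 2.1 and 4.1], so all the data considered there are covered. Estimate (2.6) is the analogue of their hybrid bound, with high frequencies measured in $E_p$ on both sides, and its right-hand side need not be small. For $s<d/2+1$ our data need not be Lipschitz.

**Remark 2.2.** Take $\varepsilon$-independent data for (1.1), of any finite size in $\mathbb X^s$, with density bounded and bounded away from zero. After (2.1) their size is $O(\varepsilon^{s-d/2})$. Hence they generate a global strong solution for all small $\varepsilon$.

The exponents $3/2$, $11/6$ and $13/6$ cannot be lowered.

**Theorem 2.2.** *Let $d\le3$, $d/2<s<(2d+7)/6$ and $\eta>0$. There are data, with $(\rho_0-1,u_0)$ continuous, compactly supported and smooth away from one point, such that*
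$$\|\rho_0-1\|_{B^s_{2,1}}+\|\operatorname{div}u_0\|_{B^{s-1}_{2,1}}+\|u_0\|_{B^{d/2}_{2,1}}+\|\operatorname{curl}u_0\|_{B^0_{\infty,1}}\le\eta \tag{2.7}$$
*and no strong solution exists on any interval $[0,T]$, $T>0$.*

The left-hand side of (2.7) controls every norm of the data in Theorem 2.1.

**Remark 2.3.** For $d\le2$ the threshold is thus determined, endpoint included. We leave open the value $s=13/6$ for $d=3$, and the optimal exponent for $d\ge4$. Sharpness refers to the stated regularity of the vorticity; for smoother vorticity the local results quoted above allow smaller $s$.

**Theorem 2.3.** *Let $(\rho^\varepsilon,u^\varepsilon)$ be solutions of (1.1) given by Theorem 2.1 with fixed $s,\rho_\pm$, and let $\rho_0^\varepsilon\to\mathcal N_0$ weakly-$*$ in $L^\infty$. Then $\rho^\varepsilon$ converges locally uniformly in $(0,\infty)\times\mathbb R^d$ to the solution $\mathcal N$ of (1.2) with datum $\mathcal N_0$. Moreover $u^\varepsilon\to-\nabla P(\mathcal N)/\mathcal N$ in distributions.*

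### 2.4. Strategy of the proof

At high frequencies, the Lipschitz bound comes from dispersion for the acoustic part and from transport for the solenoidal part. The difficulty is that the solenoidal part is up to one derivative rougher in $L^2$, and it forces the acoustic equation. This forcing does not resonate with sound waves. We remove it by a normal form, in the spirit of Shatah [15].

At low frequencies, we use a weighted version of the Lyapunov functionals employed in [5, 6], which go back to Shizuta and Kawashima [16]. It shows that Darcy's law holds up to a superlinear error. Parabolic regularity theory then controls the density.

For Theorem 2.2, a thin shear layer traps a sound pulse. This realizes within the Euler system the linear counterexamples of Smith–Sogge [18] and Smith–Tataru [19].

### 2.5. Outline of the paper

Section 3 states the commutator and linear estimates, which are proved in the Appendix. Sections 4, 5 and 6 prove the three theorems.

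## 3. Commutator and linear estimates

### 3.1. Space-time norms

Here and in Section 4.1, $s$ is admissible and $U$ is a smooth solution of (2.2) on $[0,T]$, compactly supported in $x$, with
$$\rho_-/2\le\rho\le2\rho_+. \tag{3.1}$$
Implicit constants depend only on $d,s,p,\gamma,\rho_\pm$. With $I_\tau=[\tau,\tau+1]\cap[0,T]$, define
$$\|f\|_{\mathcal E^q}=\big\|\,\|f\|_{L^q(I_\tau;L^2(B_y))}\big\|_{L^p_y},\qquad \|f\|_{\mathcal S^q}=\sup_y\|f\|_{L^q(I_\tau;L^\infty(B_y))}.$$
These norms are *functions of $\tau$*, vanishing outside $[-1,T]$. They increase with $q$ and are invariant under space translations. For $\mathcal Y\in\{\mathcal E,\mathcal S\}$ and $1/q=1/q_1+1/q_2$, we have $\|bf\|_{\mathcal Y^q}\le\|b\|_{\mathcal S^{q_1}}\|f\|_{\mathcal Y^{q_2}}$.

Let $\mu_j=\min(1,2^j)$. For a small fixed $\nu>0$, set
$$\mathcal K_j\phi(\tau)=\int_{-1}^{\tau+1}e^{-\nu\mu_j^2(\tau-\tau')}\phi(\tau')\,d\tau',\qquad\mathcal K=\mathcal K_0.$$
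We have $I_\tau\subset I_{\tau'}\cup I_{\tau'+1}$ for $\tau-1\le\tau'\le\tau$, and $0\in I_{\tau'}$ for $-1\le\tau'\le0$. Therefore
$$\|f\|_{\mathcal Y^q}\lesssim\mathcal K\|f\|_{\mathcal Y^q},\qquad e^{-\nu\tau}\|f(0)\|_{E_p}\lesssim\mathcal K\|f\|_{\mathcal E^\infty}. \tag{3.2}$$

Let $\Pi=\operatorname{diag}(1,\mathbb Q)$, $Z=\Pi U$ and $V=U-Z=(0,v)$, so that $LV=0$. Our functionals are
$$X^\ell_p=\sum_{j<0}2^{j(\frac dp+2)}\|U_j\|_{\mathcal E^\infty},\qquad X^h_p=\sum_{j\ge0}\Big(2^{js}\|Z_j\|_{\mathcal E^\infty}+2^{\frac{jd}2}\|V_j\|_{\mathcal E^\infty}\Big),\qquad X_p=X_p^\ell+X_p^h,$$
$$Y=\sum_{j\ge0}2^j\big(\|Z_j\|_{\mathcal S^2}+\|V_j\|_{\mathcal S^\infty}\big),\qquad A=\sup_{I_\tau}\operatorname{osc}\rho+\|u\|_{\mathcal S^\infty}+X^h_\infty+Y.$$
We assume that $A$ is small for all $\tau$. For $k<0$ we have $2^k\|U_k\|_{\mathcal S^\infty}\lesssim\min(A,2^k)$. Also $\|\nabla U^\ell\|_{\mathcal S^\infty}\lesssim A$. Hence
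$$\|\nabla U\|_{\mathcal S^2}+X_\infty\lesssim A,\qquad \sum_{k\in\mathbb Z}2^k\|U_k\|_{\mathcal S^2}\lesssim A^{1/2}. \tag{3.3}$$

### 3.2. The estimates

A *multiplier of scale $j$* is a convolution with $2^{jd}h(2^j\cdot)$, where $h$ stays in a bounded set of Schwartz functions.

**Lemma 3.1.** *Let $\mathfrak m$ have scale $j$, let $\partial$ be a space derivative, and let $1/q=1/q_1+1/q_2$. Then*
$$2^j\|[b,\mathfrak m]f\|_{\mathcal Y^q}+\|[b,\mathfrak m]\partial f\|_{\mathcal Y^q}\lesssim\|\nabla b\|_{\mathcal S^{q_1}}\|f\|_{\mathcal Y^{q_2}}. \tag{3.4}$$
*If the symbol of $\mathfrak m$ is supported in that of $\dot\Delta_j$, then also*
$$\|[b,\mathfrak m]\partial f\|_{\mathcal Y^q}\lesssim\|\nabla b\|_{\mathcal S^{q_1}}\sum_{k\ge j-5}\|f_k\|_{\mathcal Y^{q_2}}+\|\nabla f\|_{\mathcal S^{q_1}}\|\tilde\Delta_jb\|_{\mathcal Y^{q_2}}. \tag{3.5}$$

**Lemma 3.2.** *Let $\sigma,\sigma'>0$ and $[f]=\sum_{j<0}2^{j\sigma}\|f_j\|+\sum_{j\ge0}2^{j\sigma'}\|f_j\|$, with the norm of $E_p$ or $\mathcal E^\infty$. If $G$ is smooth and $\|f\|_{L^\infty}\lesssim1$, then $[G(f)]\lesssim[f]$. If moreover $G'(0)=0$, then $[G(f)]\lesssim\|f\|_{L^\infty}[f]$.*

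We use this lemma to pass between $\rho$ and $c$ without further comment. Let $\mathcal C=\{1/6\le|\xi|\le11\}$.

**Lemma 3.3.** *Let $W$ have spectrum in $2^j\mathcal C$. With $q=1$ if $j\ge0$ and $q=2$ if $j<0$,*
$$\|W\|_{\mathcal E^\infty}\lesssim e^{-\nu\mu_j^2\tau}\|W(0)\|_{E_p}+\mathcal K_j\big(\|\mathcal DW\|_{\mathcal E^q}+A\|W\|_{\mathcal E^\infty}\big). \tag{3.6}$$
*If $(D_t+1)f=F$, then*
$$\|f\|_{\mathcal E^\infty}\lesssim e^{-\nu\tau}\|f(0)\|_{E_p}+\mathcal K\big(\|F\|_{\mathcal E^1}+A\|f\|_{\mathcal E^\infty}\big),\qquad \|f\|_{\mathcal S^\infty}\lesssim e^{-\nu\tau}\|f(0)\|_{L^\infty}+\mathcal K\|F\|_{\mathcal S^1}. \tag{3.7}$$

The case $U=0$, $A=0$ gives the constant-coefficient versions.

**Lemma 3.4.** *Let $p=\infty$, $j\ge0$, and let $W$ be real with spectrum in $2^j\mathcal C$. Then*
$$2^j\|\Pi W\|_{\mathcal S^2}\lesssim2^{js}\big(\|W\|_{\mathcal E^\infty}+\|\mathcal DW\|_{\mathcal E^1}\big).$$

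## 4. Proof of Theorem 2.1

### 4.1. A priori estimates

#### 4.1.1. High-frequency estimates

**Proposition 4.1.** *Under the assumptions of Section 3.1,*
$$X^h_p\lesssim e^{-\nu\tau}\|U_0\|^h_{s,p}+\mathcal K(A^{1/2}X_p),\qquad X^h_\infty+Y\lesssim e^{-\nu\tau}\|(\rho_0,u_0)\|_{\mathbb X^s}+\mathcal K(A^{3/2}).$$

*Proof.* Put $e_k=\sum_{l\ge k-5}\|U_l\|_{\mathcal E^\infty}$ and $\sigma_k=\sum_{l\ge k-5}\|U_l\|_{\mathcal S^2}$. Then
$$\sum_{k\in\mathbb Z}2^k\sigma_k\lesssim A^{1/2},\qquad\sum_{k\ge0}2^k\sigma_k\lesssim A,\qquad\sum_{j\ge0}2^{jd/2}\sum_{l\ge j-5}e_l\lesssim X_p. \tag{4.1}$$

**Step 1: the solenoidal part.** Let $\Pi_k=\Pi\dot\Delta_k$. Each $\mathfrak m\in\{\dot\Delta_k,\Pi_k,\dot\Delta_k-\Pi_k\}$ commutes with $L$ and $M$, so
$$\mathcal D(\mathfrak mU)=[u,\mathfrak m]\cdot\nabla U+[a,\mathfrak m]LU. \tag{4.2}$$
By (3.5), for $\Xi\in\{U,V\}$ and $k\in\mathbb Z$,
$$\|\mathcal D\Xi_k\|_{\mathcal E^2}\lesssim Ae_k,\qquad\|\mathcal D\Xi_k\|_{\mathcal S^1}\lesssim A\sigma_k. \tag{4.3}$$
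Since $\mathcal DV_k=(D_t+1)V_k$, estimates (3.7) and (4.1) give the required bounds for $V$.

**Step 2: the acoustic forcing.** Fix $j\ge0$ and take $\mathfrak m=\Pi_j$ in (4.2). Call a term *harmless* if its $\mathcal E^1$ norm is $\lesssim A^{1/2}\sum_{k\ge j-5}\|Z_k\|_{\mathcal E^\infty}$. The second commutator is harmless by (3.5), because $LU=LZ$ and $c$ is a component of $Z$.

In the first commutator, write
$$U=\dot S_{j-5}U+\sum_{k\ge j-5}Z_k+V^+,\qquad V^+=\sum_{k\ge j-5}V_k.$$
The middle part is harmless by (3.4). The other two are annihilated by $\Pi_j$, so they contribute
$$-\Pi_j(\tilde\Delta_ju\cdot\nabla\dot S_{j-5}U)-\Pi_j(\dot S_{j-5}u\cdot\nabla\tilde\Delta_jV)-\sum_{l\ge j-5}\Pi_j(u_l\cdot\nabla V^+).$$
In the first and third terms, split $u_l=\mathbb Qu_l+v_l$. The parts containing $\mathbb Qu_l$ are harmless. Thus $\mathcal DZ_j+T_j$ is harmless, where
$$T_j=\sum_{|l-j|\le2,\ k<j-5}\Pi_j(v_l\cdot\nabla U_k+u_k\cdot\nabla V_l)+\sum_{k,l\ge j-5}\Pi_j(v_l\cdot\nabla V_k).$$
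Since $\operatorname{div}v_l=0$,
$$\Pi_j(u_k\cdot\nabla V_l)=\Big(0,\nabla\Delta^{-1}\dot\Delta_j\sum_{\alpha,\beta}\partial_\alpha u_k^\beta\,\partial_\beta v_l^\alpha\Big).$$
Consequently $T_j$ is a sum of terms
$$\mathcal T=2^k\,\mathfrak m_j\big[(\mathfrak m_lV_l)(\mathfrak m_k\Xi_k)\big],$$
boundedly many for each $(k,l)$. Each multiplier has the indicated scale, and the two factors are scalar. The multiplier $\mathfrak m_j$ is vector valued, its symbol is supported in that of $\dot\Delta_j$, and $\Pi\mathfrak m_j=\mathfrak m_j$. There are two families:

- (I) $\Xi=U$, $|l-j|\le2$ and $k<j-5$;
- (II) $\Xi=V$ and $k,l\ge j-5$.

**Step 3: the normal form.** Let $L^{-1}=L\Delta^{-1}$, so that $LL^{-1}=\Pi$. For each term $\mathcal T$, define
$$\mathcal T^i=2^kL^{-i}\mathfrak m_j\big[(\mathfrak m_lV_l)(\mathfrak m_kL^i\Xi_k)\big],\qquad N^i=L^{-1}\mathcal T^i.$$
Then $\mathcal T^0=\mathcal T$ and $LN^i=\mathcal T^i$. In family (II) only $i=0$ gives a nonzero term. We claim that, for $0\le i\le d$,
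$$\|N^i\|_{\mathcal E^2}+\|D_tN^i+a\mathcal T^{i+1}\|_{\mathcal E^1}\lesssim2^{k-j}e_l\sigma_k. \tag{4.4}$$

To prove this, set $\mathfrak m'_j=(2^jL^{-1})^{i+1}\mathfrak m_j$ and $\mathfrak m_k'=\mathfrak m_k(2^{-k}L)^i$, and
$$F=\mathfrak m_lV_l,\qquad G=\mathfrak m_k'\Xi_k,\qquad G'=\mathfrak m_k'L\Xi_k.$$
Then $N^i$ and $\mathcal T^{i+1}$ are $\mathfrak m_j'(FG)$ and $\mathfrak m_j'(FG')$, multiplied by $2^{(k-j)(i+1)}$. For nonzero terms this factor is at most $2^{k-j}$. We have $\|FG\|_{\mathcal E^2}\lesssim e_l\sigma_k$ and
$$D_t\mathfrak m_j'(FG)+a\,\mathfrak m_j'(FG')=[D_t,\mathfrak m_j'](FG)+[a,\mathfrak m_j'](FG')+\mathfrak m_j'\big(G\,D_tF+F(D_tG+aG')\big).$$
By (3.4), both commutators are $O(Ae_l\sigma_k)$ in $\mathcal E^1$. For the second one, note that $G'=0$ unless $k<j$. Next,
$$D_tF=[D_t,\mathfrak m_l]V_l+\mathfrak m_l(\mathcal D-M)V_l,$$
$$D_tG+aG'=[D_t,\mathfrak m_k']\Xi_k+[a,\mathfrak m_k']L\Xi_k+\mathfrak m_k'(\mathcal D-M)\Xi_k.$$
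By (3.4) and (4.3), the first expression is $O(e_l)$ in $\mathcal E^2$ and the second is $O(\sigma_k)$ in $\mathcal S^1$. Hölder's inequality proves (4.4).

Let $N_j$ be the sum of $N^0+\dots+N^d$ over all terms of $T_j$, and let $T_j'$ be the sum of the $\mathcal T^{d+1}$. The sum over $i$ telescopes, and (4.4) gives
$$\|N_j\|_{\mathcal E^2}+\|(D_t+aL)N_j-a(T_j-T_j')\|_{\mathcal E^1}\lesssim2^{-j}A^{1/2}\sum_{l\ge j-5}e_l. \tag{4.5}$$
Only family (I) contributes to $T'_j$, and there $L^{d+1}U_k=L^{d+1}Z_k$. Placing $V_l$ in $\mathcal S^\infty$, we get
$$\|T_j'\|_{\mathcal E^1}\lesssim A\sum_{k<j}2^{(k-j)(d+2)}\|Z_k\|_{\mathcal E^\infty},\qquad\text{so}\qquad\sum_{j\ge0}2^{js}\|T_j'\|_{\mathcal E^1}\lesssim AX_p. \tag{4.6}$$

We need two more bounds on $N_j$. By Bernstein's inequality,
$$\sum_{k<j}2^k\|U_k\|_{\mathcal S^\infty}+\sum_{k\ge j-5}2^k\|V_k\|_{\mathcal S^\infty}\lesssim2^{j(\frac d2+1-s)}A^{1/2}.$$
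Estimate $(F,G)$ first in $\mathcal E^\infty\times\mathcal S^\infty$, and then in $\mathcal S^\infty\times\mathcal S^2$. This yields
$$\sum_{j\ge0}2^{js}\|N_j\|_{\mathcal E^\infty}\lesssim A^{1/2}X_p,\qquad\sum_{j\ge0}2^j\|N_j\|_{\mathcal S^2}\lesssim A^{3/2}. \tag{4.7}$$

**Step 4: conclusion.** Set $W_j=Z_j+\tilde\Delta_j(a^{-1}N_j)$. Since $|D_ta|\lesssim|\nabla U|$,
$$\mathcal D(a^{-1}N_j)=a^{-1}(D_t+aL)N_j+O\big((1+|\nabla U|)|N_j|\big).$$
Moreover $[\mathcal D,\tilde\Delta_j]$ maps $\mathcal E^2$ to $\mathcal E^1$ by (3.4), and $\tilde\Delta_jT_j=T_j$. So $T_j$ cancels in $\mathcal DW_j$. Using $s-1\le d/2$ with (4.1), (4.5) and (4.6), we obtain
$$\sum_{j\ge0}2^{js}\|\mathcal DW_j\|_{\mathcal E^1}\lesssim A^{1/2}X_p.$$
Apply (3.6) to $W_j$, and return to $Z_j$ by (4.7) and (3.2). This proves the bound on $X^h_p$. For $p=\infty$, Lemma 3.4 with (4.7) and (3.2) bounds $\sum_j2^j\|Z_j\|_{\mathcal S^2}$ in the same way, since $X_\infty\lesssim A$. ∎

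#### 4.1.2. Low-frequency estimates for large densities

Let $g(t)=(t+\eta^{-1})^{-1/2}$.

**Proposition 4.2.** *There are $K,\eta_0>0$ such that every smooth solution $U$ on $[0,T]$, compactly supported in $x$ and with data obeying (2.3), satisfies $A\le Kg$ and (2.4).*

*Proof.* By continuity in $T$, it suffices to assume (3.1) and $A\le Kg$, and to improve both. Implicit constants do not depend on $K$, and $\eta$ is small in terms of $K$.

For $1\le\beta\le2$ we have $g(0)^\beta e^{-\nu\tau g(\tau)/2}\lesssim g(\tau)^\beta$. Splitting the integral at $\tau/2$ gives
$$e^{-\nu\mu_j^2\tau}\eta+\mu_j^2\,\mathcal K_j(g^\beta)\lesssim g^\beta\qquad\text{whenever }\mu_j^2\ge g(\tau). \tag{4.8}$$

**Step 1: second derivatives are smaller than first ones.** Take $p=\infty$. For $j<0$ we have $e_j\lesssim2^{-j}Kg$. If $4^j\ge g$, then (3.6), (4.3) and (4.8) give $\|U_j\|_{\mathcal E^\infty}\lesssim2^{-3j}K^2g^2$. Hence
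$$X^\ell_\infty\lesssim\sum_{4^j<g}2^jKg+\sum_{g\le4^j<1}2^{-j}K^2g^2\lesssim K^2g^{3/2}.$$
Together with Proposition 4.1, this gives
$$X_\infty+Y\lesssim K^2g^{3/2}. \tag{4.9}$$

**Step 2: Darcy's law.** Let $m=\rho u$ and $w=-(m+\nabla P(\rho))^\ell$. The equations give
$$(\partial_t+1)w=\dot S_0\big[\operatorname{div}(\rho u\otimes u)+\nabla(a^2u\cdot\nabla\rho)+\nabla(a^2\rho\operatorname{div}u)\big].$$
By (3.4), the right-hand side is $a^2\rho\nabla\operatorname{div}u^\ell+O(A^2)$ in $\mathcal S^1$. Thus (3.7), (4.8) and (4.9) give $\|w(t)\|_{L^\infty}\lesssim K^2g(t)^{3/2}$.

Now $\varrho=\rho^\ell$ solves
$$\partial_t\varrho-\Delta P(\varrho)=\operatorname{div}\mathcal R,\qquad\mathcal R=-m^\ell-\nabla P(\varrho). \tag{4.10}$$
We have $|\rho-\varrho|\lesssim\operatorname{osc}\rho$. Taylor's formula inside the convolution gives $\nabla P(\rho)^\ell=P'(\rho)\nabla\varrho+O((\operatorname{osc}\rho)^2)$. Therefore $\mathcal R=w+O(K^2g^2)$. Using the equations for $\rho$ and $m$ to bound time derivatives, we find
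$$|\mathcal R|\lesssim K^2g^{3/2},\qquad|\nabla_{t,x}\mathcal R|\lesssim Kg. \tag{4.11}$$
For $t<0$, set $m^\ell(t)=e^tm^\ell(0)$ and $\varrho(t)=\varrho(0)+(1-e^t)\operatorname{div}m^\ell(0)$. There $\mathcal R$ and its derivatives are $O(\eta)$. So (4.10) and (4.11) hold on $(-\eta^{-1},T]$.

**Step 3: parabolic regularity.** Fix $t_0\in[0,T]$ and let $R^2=(t_0+\eta^{-1})/2$. On $[-1,0]\times\mathbb R^d$, the function $\varrho(t_0+R^2t,Rx)$ solves the equation in (4.10) with forcing $\mathcal R'=R\,\mathcal R(t_0+R^2t,Rx)$. By (4.11),
$$|\mathcal R'|\lesssim K^2R^{-1/2},\qquad|\nabla_{t,x}\mathcal R'|\lesssim KR^2,\qquad\text{so}\qquad\|\mathcal R'\|_{C^{1/10}_{t,x}}\le CK^2R^{-1/4}\le1.$$
Lemma A.2(b) gives $\|\nabla\varrho(t_0)\|_{L^\infty}\lesssim g(t_0)$, with no factor $K$.

By Lemma A.2(a), the range of $\varrho$ grows by at most $CK^2R^{-1/2}$ between $t_0-R^2$ and $t_0$. Repeat this backwards, halving $t+\eta^{-1}$ each time, until a nonpositive time is reached. The errors form a geometric series with sum $O(K^2\eta^{1/4})$.

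Finally, $\|\rho-\varrho\|_{\mathcal S^\infty}\lesssim X_\infty$. This proves (2.4), with constant $CK^2$, and improves (3.1). It also gives $\operatorname{osc}\rho\lesssim g+K^2g^{3/2}$. By (4.9) the same bound holds for $\|\nabla c\|_{\mathcal S^2}$. Applying (3.7) to $(D_t+1)u=-a\nabla c$, it holds for $\|u\|_{\mathcal S^\infty}$ too. Thus
$$A\le C_1(g+K^2g^{3/2}).$$
Taking $K=4C_1$, and then $\eta_0$ small, gives $A\le Kg/2$. ∎

#### 4.1.3. Low-frequency estimates in $L^p$

Assume also that $\|\rho_0-1\|_{L^\infty}\le\eta$. Then $\|U\|_{L^\infty}+A^{1/2}\lesssim\eta^{1/4}$. Write $\langle f\rangle_*=\int\|f\|_{\mathcal E^\infty}d\tau$; this controls the norm of $L^\infty_tE_p\cap L^1_tE_p$.

With $n=\rho-1$ and $\mathbf F=\rho u\otimes u+(P(\rho)-P(1)-n)\mathrm{Id}$, the system reads
$$(\partial_t+L+M)(n,m)=(0,-\operatorname{div}\mathbf F).$$
Let $\tilde m$ solve $(\partial_t+1)\tilde m=-\operatorname{div}\mathbf F$ with $\tilde m(0)=m(0)$. Then
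$$(\partial_t+L+M)(n,m-\tilde m)=(-\operatorname{div}\tilde m,0).$$
The constant-coefficient case of Lemma 3.3 gives $\langle\tilde m_j\rangle_*\lesssim\|m_j(0)\|_{E_p}+2^j\langle\mathbf F_j\rangle_*$ and then, for $j<0$,
$$\sup_t\|n_j\|_{E_p}+4^j\langle(n_j,m_j)\rangle_*\lesssim\|n_j(0)\|_{E_p}+2^j\|m_j(0)\|_{E_p}+4^j\langle\mathbf F_j\rangle_*.$$
Both $\mathbf F$ and $(n,m)-U$ vanish to second order at $U=0$. Sum with the weight $2^{jd/p}$, use Lemma 3.2 with $(\sigma,\sigma')=(d/p+2,d/2)$, and add the integrated form of Proposition 4.1:
$$\sup_t\|n\|^\ell_{\dot B^{d/p}_{p,1}}+\int X_p\,d\tau\lesssim\|(\rho_0,u_0)\|_{s,p}+\eta^{1/4}\int X_p\,d\tau.$$
The last term is absorbed.

To control $u$, let $h=c+\kappa c^2/2$. Then $(D_t+1)u_j=-\nabla h_j+[u,\dot\Delta_j]\cdot\nabla u$, so (3.5) and (3.7) give
$$\langle u_j\rangle_*\lesssim\|u_j(0)\|_{E_p}+2^j\langle h_j\rangle_*+\eta^{1/2}\sum_{k\ge j-5}\langle u_k\rangle_*.$$
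Sum over $j<0$ with the weight $2^{j(d/p+1)}$. The terms with $k<0$ are absorbed, while those with $k\geq 0$ and those containing $h$ are bounded by $\int X_p\,d\tau$. This proves (2.6) for smooth solutions.

### 4.2. Global well-posedness

Mollify $(\rho_0-1,u_0)$ at scale $1/R$ with a nonnegative kernel, and call the result $f$. No norm increases. We take $\chi_Rf$ as approximate data, where $\chi_R=\chi(\cdot/R)$; the bounds on the density are preserved.

Let $\mathfrak m\in\{\dot\Delta_j,\mathbb P\dot\Delta_j,\mathbb Q\dot\Delta_j\}$. In the norm of $E_p$, $E_\infty$ or $L^\infty$, the splitting used for (3.5) gives
$$\|\mathfrak m(\chi_Rf)\|\le\|\mathfrak mf\|+C\min\{1,(2^jR)^{-1}\}\sum_{k\ge j-5}\|f_k\|+C\|f\|_{L^\infty}\|\tilde\Delta_j\chi_R\|.$$
For $j\ge0$, the last two terms contribute $O(1/R)$ to our norms, since $s-1\le d/2$ and $\|f_k\|_{L^\infty}\lesssim2^{-k/2}$. For $j<0$, they can be summed against $2^{j\sigma}$ whenever $\sigma\ge d/p$ and $\sigma>0$, since $\|\chi_R\|_{\dot B^{d/p}_{p,1}}\lesssim1$. In the remaining case $\sigma=0$, $p=\infty$, use the displayed inequality when $2^jR\ge1$, and $\|\dot\Delta_j(\chi_Rf)\|_{L^\infty}\lesssim(2^jR)^d\|f\|_{L^\infty}$ otherwise.

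For large $R$, the approximate data therefore satisfy (2.3) with $2\eta$ in place of $\eta$. Their $\|\cdot\|_{s,p}$ norms are bounded by the right-hand side of (2.6).

By the classical theory [3, Chapter 4], they generate smooth solutions $U^R$, compactly supported in $x$, which continue as long as $\int\|\nabla U^R\|_{L^\infty}dt$ is finite. On bounded time intervals the support is covered by finitely many unit balls. Proposition 4.2 thus shows that $U^R$ is global and satisfies the estimates of the theorem.

The family $U^R$ is bounded in $L^\infty_tC^{1/2}_x$, and $\partial_t(\rho^R,\rho^Ru^R)$ is bounded in $L^\infty_tW^{-1,\infty}$. A subsequence converges locally uniformly to a distributional solution. Each dyadic block converges locally uniformly too, so the estimates pass to the limit by Fatou's lemma. By (2.5) the limit is a strong solution. Uniqueness follows from Lemma A.3. ∎

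## 5. Proof of Theorem 2.2

Write $x=(x_1,x')$; when $d=1$, all terms involving $x'$ are absent. Choose $0<\omega<1/3$ with
$$s<\tfrac32+\tfrac14(d-1)(1+\omega). \tag{5.1}$$
Fix small $T,\mu>0$. For large $\lambda$, put
$$\Omega=\lambda^\omega,\qquad r=(\lambda\Omega)^{-1/2},\qquad\theta=(\lambda r)^{-1},\qquad R=r\log\lambda,\qquad\alpha=\frac{\mu}{\lambda T}.$$
Note that $\Omega\theta=\lambda\theta^3=\Omega^2r=\lambda^{(3\omega-1)/2}$ is a negative power of $\lambda$.

### 5.1. A pulse trapped in a shear layer

Let $\beta=\frac12e^{-t}\Omega^2|x'|^2\chi(x'/R)$. Then $\bar U=(0,\beta\mathbf e_1)$ solves (2.2) exactly, and $|\nabla\beta|\lesssim\Omega^2R\to0$.

Set $y=(\lambda(x_1-t),x'/r)$. We write $\mathcal O(b)$ for $b$ times a function of $y$ that is bounded in the Schwartz class, uniformly in $\lambda$ and $t\in[0,1]$. Fix a nonzero $\zeta\in C_c^\infty((1,2))$, and define
$$f=\operatorname{Re}(e^{-i\vartheta(t)}\Phi),\qquad\Phi(t,y)=\int\zeta(k)\exp\Big(iky_1-\frac k2e^{-t/2}|y'|^2\Big)dk,\qquad\vartheta'=\frac{d-1}2\,\Omega e^{-t/2}.$$
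Let $\Gamma=\partial_t+\partial_1+\beta\partial_1$. On $f$ and its space derivatives, the operators $\partial_1^{\pm1}$, $\nabla'$ and $\Gamma$ cost factors $\lambda^{\pm1}$, $\lambda\theta$ and $\Omega$ respectively.

Removing the cutoff from $\beta$ changes $\beta\partial_1f$ by $\mathcal O(\lambda^{-N})$ for every $N$. Without the cutoff,
$$\Big(\beta\partial_1+\tfrac12\partial_1^{-1}\Delta'\Big)\Phi=\frac\Omega2\Big(e^{-t}|y'|^2\partial_{y_1}+\partial_{y_1}^{-1}\Delta_{y'}\Big)\Phi=i\vartheta'\Phi.$$
The time derivative of $\Phi$ at fixed $y$ is $\mathcal O(1)$. Hence, with $f^\flat=\frac14\partial_1^{-2}\Delta'f=\mathcal O(\theta^2)$,
$$E:=\Gamma f+2\partial_1f^\flat=\mathcal O(1).$$
Define $W=(f+f^\flat,\ f-f^\flat,\ \partial_1^{-1}\nabla'f)$. A direct computation gives
$$(\partial_t+\beta\partial_1+L)W=\big(E+\Gamma f^\flat,\ E-\Gamma f^\flat,\ \Gamma\partial_1^{-1}\nabla'f+\nabla'f^\flat\big)=\mathcal O(1+\Omega\theta)=\mathcal O(1).$$
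The other terms of the system linearized at $\bar U$ have order zero and are $\mathcal O(1)$. So $U^{\rm app}=\bar U+\alpha W$ solves (2.2) with a source $\mathcal O(\alpha+\alpha^2\lambda)$. Also $|\nabla U^{\rm app}|\lesssim1+\mu/T$.

**Lemma 5.1.** *There are $\mu,\mu',T_0>0$ such that, for $T\le T_0$ and $\lambda$ large depending on $T$, every strong solution on $[0,T]$ with $U(0)=U^{\rm app}(0)$ on $B(0,4T)$ satisfies*
$$\int_0^T\|\nabla U\|_{L^\infty(B(0,4T))}\,dt\ge\mu'.$$

*Proof.* We may assume that the integral is at most $1$. Let $Q_t=\{x:|y_1|\le1,\ |y'|\le1\}$. This set lies in $B(0,2T)$ and has volume $|Q|\simeq\lambda^{-1}r^{d-1}$. Lemma A.3, with speed $2$, gives
$$\|(U-U^{\rm app})(t)\|_{L^2(Q_t)}\le C(T+\mu)\,\alpha|Q|^{1/2}.$$
For every $\vartheta\in\mathbb R$ and $t\in[0,1]$, the function $\operatorname{Re}(e^{-i\vartheta}\Phi)$ is nonzero, real analytic and decays in $y_1$. It therefore depends on $y_1$ on every open set. By compactness, the $L^2(Q_t)$ distance from $f$ to the functions independent of $x_1$ is $\gtrsim|Q|^{1/2}$.

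If $T$, $\mu$ and $\theta$ are small, the corresponding distance for $c(t)$ is thus $\gtrsim\alpha|Q|^{1/2}$. Poincaré's inequality in $x_1$ gives $\|\partial_1c(t)\|_{L^\infty(Q_t)}\gtrsim\alpha\lambda=\mu/T$. Integrate in time. ∎

### 5.2. Construction of the data

Let $U_0^{T,\lambda}=\chi(x/6T)\,U^{\rm app}(0)$. It equals $U^{\rm app}(0)$ on $B(0,4T)$ and is supported in $B(0,8T)$. We claim that its norm in (2.7), with $c$ in place of $\rho-1$, tends to $0$ as $\lambda\to\infty$ with $T$ fixed. Constants may now depend on $T$.

The shear velocity is $O(\Omega^2R)$ in $B^1_{\infty,1}$. Since $\partial_1\beta=0$, both this velocity and its divergence are $O(\Omega^2R^{3/2})$ in $B^{d/2}_{2,1}$.

The pulse is $O(\alpha\lambda^s|Q|^{1/2})$ in $B^s_{2,1}$, which tends to $0$ by (5.1). Its velocity before the cutoff is $\alpha\nabla\partial_1^{-1}f-\alpha f^\flat\mathbf e_1$. Hence its curl is $O((\alpha\lambda\theta^3+\alpha)\log\lambda)$ in $B^0_{\infty,1}$. This proves the claim.

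For large $k$, take $T_k=2^{-k}/100$, and choose $\lambda_k$ so that this norm is at most $2^{-k}\eta$. Set
$$U_0=\sum_{k\ge k_0}U_0^{T_k,\lambda_k}(\cdot-2^{-k}\mathbf e_1).$$
The supports are disjoint and accumulate only at the origin. For $k_0$ large, (2.7) holds, by the composition estimate in $B^s_{2,1}$.

By Lemma 5.1, a strong solution with these data would satisfy $\int_0^{T_k}\|\nabla U\|_{L^\infty(B(0,1))}dt\ge\mu'$ for all large $k$. This is impossible, because the integrand is integrable and $T_k\to0$. ∎

## 6. Proof of Theorem 2.3

In the original variables, (2.5) gives
$$|u^\varepsilon(t,x)|\le Ct^{-1/2},\qquad|\rho^\varepsilon(t,x)-\rho^\varepsilon(t,y)|\le Ct^{-1/2}(|x-y|+\varepsilon).$$
Combine these bounds with the mass equation. Along a subsequence, $\rho^\varepsilon\to\mathcal N$ locally uniformly for $t>0$, and $u^\varepsilon\to u^*$ weakly-$*$ on compact sets.

Passing to the limit in (1.1) gives $\partial_t\mathcal N+\operatorname{div}(\mathcal Nu^*)=0$ and $\mathcal Nu^*=-\nabla P(\mathcal N)$. Since $t^{-1/2}$ is integrable at $0$, the initial trace of $\mathcal N$ is $\mathcal N_0$. Continuous nonnegative distributional solutions of (1.2) are determined by their initial trace [7]. So the whole family converges. ∎

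## Appendix A. Toolbox and proofs of the estimates of Section 3

### A.1. Toolbox

We use Tataru's Strichartz estimate [21, Theorem 1.1] in dyadic form, combined with the energy inequality.

**Theorem A.1.** *Let $q\ge4$ if $d=2$ and $q>2$ if $d\ge3$. Let $\mathbf g$ be a smooth Lorentzian metric on $I\times\mathbb R^d$, bounded with bounded inverse, whose time slices are uniformly spacelike. Assume that*
$$\|\nabla_{t,x}\mathbf g\|_{L^1(I;L^\infty)}+|I|\,\|\nabla^2_{t,x}\mathbf g\|_{L^1(I;L^\infty)}\lesssim1.$$
*If $\mathbf g^{\alpha\beta}\partial_\alpha\partial_\beta\phi=0$ and $t_0\in I$, then*
$$\|\dot\Delta_j\phi\|_{L^q(I;L^\infty)}\lesssim2^{j(\frac d2-\frac1q-1)}\|\nabla_{t,x}\phi(t_0)\|_{L^2}.$$

**Lemma A.2.** *Let $J\subset(0,\infty)$ be a compact interval. Let $\varrho:[-1,0]\times\mathbb R^d\to J$ be a Lipschitz solution of $\partial_t\varrho-\operatorname{div}(P'(\varrho)\nabla\varrho)=\operatorname{div}\mathcal R$. With $C=C(d,\gamma,J)$:*

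*(a) $\inf\varrho(-1)-C\|\mathcal R\|_{L^\infty}\le\varrho\le\sup\varrho(-1)+C\|\mathcal R\|_{L^\infty}$;*

*(b) if $\|\mathcal R\|_{C^{1/10}_{t,x}}\le1$, then $\|\nabla\varrho(0)\|_{L^\infty}\le C$.*

*Proof.* These follow from the linear theory in divergence form; see [10, Chapter III] and [11, Chapters IV and VI].

For (a), an energy estimate with the weight $e^{-|x-y|}$ bounds $(\varrho-\sup\varrho(-1))_+$ in $L^\infty_tE_\infty$ by $C\|\mathcal R\|_{L^\infty}$. The local maximum estimate for subsolutions turns this into a pointwise bound. The lower bound is symmetric.

For (b), the De Giorgi–Nash theorem bounds $\varrho$, and hence the coefficient $P'(\varrho)$, in a Hölder space for $t\ge-1/2$. The interior Schauder estimate then bounds the gradient. ∎

**Lemma A.3.** *Let $U$ be a strong solution. Let $U'$, of the same regularity, solve (2.2) with a source $F$. Suppose that $|u'|+|a'|\le b$ on $[0,t]\times B$, where $B=B(x_0,r)$, and that $U(0)=U'(0)$ on $B$. Then*
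$$\|(U-U')(t)\|_{L^2(B(x_0,r-bt))}\le\exp\Big(C\int_0^t\|\nabla(U,U')\|_{L^\infty(B)}\Big)\int_0^t\|F\|_{L^2(B)}.$$

*Proof.* The difference solves the symmetric system with the coefficients of $U'$, and with a source $O(|F|+|\nabla U||U-U'|)$. Integrate the energy identity over the backward cone of speed $b$. The lateral flux has a favourable sign. ∎

### A.2. Proof of Lemmas 3.1 and 3.2

Let $k_j$ be the kernel of $\mathfrak m$. Then
$$[b,\mathfrak m]f(x)=\int k_j(z)\big(b(x)-b(x-z)\big)f(x-z)\,dz,$$
$$[b,\mathfrak m]\partial f(x)=\int\partial k_j(z)\big(b(x)-b(x-z)\big)f(x-z)\,dz+\mathfrak m(f\,\partial b)(x).$$
Write $b(x)-b(x-z)=\int_0^1z\cdot\nabla b(x-\theta z)\,d\theta$. Minkowski's and Hölder's inequalities and translation invariance give (3.4).

For (3.5), apply (3.4) to $\sum_{k\ge j-5}f_k$. The rest equals $-\mathfrak m(\tilde\Delta_jb\;\partial\dot S_{j-5}f)$, by inspection of the Fourier supports.

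Lemma 3.2 follows from Meyer's argument [13]. We have
$$\dot\Delta_jG(f)=\sum_k\dot\Delta_j(G_kf_k),\qquad G_k=\int_0^1G'(\dot S_kf+\theta f_k)\,d\theta.$$
Here $\|\nabla^NG_k\|_{L^\infty}\lesssim2^{kN}$ for all $N\geq0$, with an extra factor $\|f\|_{L^\infty}$ if $G'(0)=0$. Thus $\|\dot\Delta_j(G_kf_k)\|\lesssim\min(1,2^{N(k-j)})\|f_k\|$, with the same extra factor. Take $N>\max(\sigma,\sigma')$ and sum. ∎

### A.3. Proof of Lemma 3.3

Write $W=(\phi,\psi)$, $\lambda=2^j$ and $\mu=\mu_j$. For $y\in\mathbb R^d$ and $0<\delta\le1$, let
$$w(x)=\mu^{d/2}\big(1+|\delta\mu(x-y)|^2\big)^{-(d+1)/2},\qquad\|f\|_w=\|wf\|_{L^2}.$$
We have $|\nabla w|\lesssim\delta\mu w$ and $w(x)\lesssim(1+\lambda|z|)^{d+1}w(x-z)$. So multipliers of scale $j$ are bounded for $\|\cdot\|_w$. In particular $\|\nabla\phi\|_w\simeq\lambda\|\phi\|_w$ and $\|\nabla\psi\|_w\simeq\lambda\|\psi\|_w$, uniformly in $\delta$.

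Put $\Psi=|\mathcal DW|+(\|u(t)\|_{L^\infty}+|\nabla U|)|W|$. Integration by parts gives
$$\frac12\frac d{dt}\|W\|_w^2+\|\psi\|_w^2\le C\delta\mu\|\phi\|_w\|\psi\|_w+C\|\Psi\|_w\|W\|_w,$$
$$\frac{\mu^2}{\lambda^2}\frac d{dt}\langle\psi,\nabla\phi\rangle_w+\frac{\mu^2}C\|\phi\|_w^2\le C\|\psi\|_w^2+C\|\Psi\|_w\|W\|_w.$$
The second inequality uses $a\gtrsim1$ and $\mu^2\lambda^{-2}(1+\lambda^2)\le2$. Add a small multiple of it to the first, and then fix $\delta$ small. The resulting functional is equivalent to $\|W\|_w^2$, and we obtain
$$\|W(t)\|_w\lesssim e^{-\nu\mu^2t}\|W(0)\|_w+\int_0^te^{-\nu\mu^2(t-t')}\|\Psi(t')\|_w\,dt'.$$

It remains to compare norms. We have $\|W\|_{L^2(B_y)}\lesssim\|W\|_w$. This is clear for $j\ge0$; for $j<0$, apply Cauchy–Schwarz to a reproducing convolution at scale $j$. In the other direction,
$$\|f\|_w^2\lesssim\int w(y')^2\|f\|^2_{L^2(B_{y'})}\,dy',\qquad\text{and, if }j\ge0,\qquad\|f\|_w\lesssim\int w(y')\|f\|_{L^2(B_{y'})}\,dy'.$$
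In each case the kernel has bounded integral. Take the supremum over $t\in I_\tau$ and the $L^p_y$ norm. Young's inequality, in $L^{p/2}$ or $L^p$ respectively, gives (3.6), since $\|\Psi\|_{\mathcal E^q}\lesssim\|\mathcal DW\|_{\mathcal E^q}+A\|W\|_{\mathcal E^\infty}$.

The first bound in (3.7) follows in the same way, with $\mu=1$ and no cross term. For the second, integrate along trajectories of $u$, which move by at most $1$ in unit time. ∎

### A.4. Proof of Lemma 3.4

If $s=d/2+1$, this is Bernstein's inequality. Otherwise define $q$ by $s-1=\frac d2-\frac2{3q}$. Since $s$ is admissible, $q$ is allowed in Theorem A.1. We follow the time-splitting method of [2, 21]. Put $\lambda=2^j$, $\Lambda=|\nabla|$, $I=I_\tau$ and $\mathcal M=\|W\|_{\mathcal E^\infty}+\|\mathcal DW\|_{\mathcal E^1}$.

**Localization.** Let $\chi_y=\chi((\cdot-y)/2)$. Away from its support, interpolate $(u,a)$ to $(0,1)$ with a second cutoff. Since $|\partial_tU|\lesssim|\nabla U|+|u|$, the new coefficients satisfy $\|\nabla_{t,x}(u,a)\|_{L^1(I;L^\infty(\mathbb R^d))}\lesssim1$.

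Let $\Delta'_j$ be a smooth radial annular multiplier equal to $1$ on $2^j\mathcal C$. Set
$$\mathfrak m=\Delta_j'(1,i\Lambda^{-1}\operatorname{div}),\qquad z=\mathfrak m(\chi_yW).$$
Since $\mathfrak mL=-i\Lambda\mathfrak m$, the commutator formulas of Section A.2 give
$$\|z\|_{L^\infty(I;L^2)}+\|(D_t-ia\Lambda)z\|_{L^1(I;L^2)}\lesssim\mathcal M.$$
Moreover
$$\chi_y\Pi W=(\operatorname{Re}z,-\Lambda^{-1}\nabla\operatorname{Im}z)+[\chi_y,\Pi\Delta_j']W,$$
and the last term is pointwise $O(\lambda^{d/2-1}\mathcal M)$. It is therefore enough to prove $\|z\|_{L^q(I;L^\infty)}\lesssim\lambda^{s-1}\mathcal M$.

**Smoothing the coefficients.** Extend $(u,a)$ beyond $I$ by repeated reflection. Mollify in $(t,x)$ at scale $\lambda^{-2/3}$, using a nonnegative Schwartz kernel with compactly supported Fourier transform. The result $\tilde b=(\tilde u,\tilde a)$ satisfies, in $L^1(I;L^\infty)$,
$$\|\tilde b-(u,a)\|\lesssim\lambda^{-2/3},\qquad\|\nabla_{t,x}\tilde b\|\lesssim1,\qquad\big\||\nabla^2_{t,x}\tilde b|+|\nabla_{t,x}\tilde b|^2\big\|\lesssim\lambda^{2/3}.$$
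Let $\mathcal H=-\tilde u\cdot\nabla+i\tilde a\Lambda$, $\dot z=\mathcal Hz$ and $F=\partial_tz-\dot z$. Then $F$ has spectrum in $|\xi|\lesssim\lambda$, and $\|F\|_{L^1(I;L^2)}\lesssim\lambda^{1/3}\mathcal M$. We have the identity
$$\mathcal H^2+2(\tilde u\cdot\nabla)\mathcal H+(\tilde u\cdot\nabla)^2=\tilde a^2\Delta-\tilde a[\Lambda,\tilde a]\Lambda+i[\tilde u\cdot\nabla,\tilde a\Lambda].$$
Together with Calderón's bound $\|[\Lambda,b]\|_{L^2\to L^2}\lesssim\|\nabla b\|_{L^\infty}$, it gives
$$\partial_tz=\dot z+F,\qquad\partial_t\dot z+2\tilde u\cdot\nabla\dot z+(\tilde u\otimes\tilde u-\tilde a^2\mathrm{Id}):\nabla^2z=G, \tag{A.1}$$
where $\|G\|_{L^2}\lesssim\lambda\|F\|_{L^2}+\lambda\|\nabla_{t,x}\tilde b\|_{L^\infty}\|z\|_{L^2}$.

**Splitting the time interval.** For $F=G=0$, system (A.1) is a wave equation whose coefficients $\mathbf g$ satisfy $\|\nabla^2_{t,x}\mathbf g\|_{L^1(I;L^\infty)}\lesssim\lambda^{2/3}$. Split $I$ into $O(\lambda^{1/3})$ intervals $I'$ on which
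$$|I'|\le\lambda^{-1/3},\qquad\|\nabla_{t,x}^2\mathbf g\|_{L^1(I';L^\infty)}\le\lambda^{1/3},\qquad\|F\|_{L^1(I';L^2)}\le\mathcal M.$$
On each $I'$, the initial value of $(z,\dot z)$ is $O(\lambda\mathcal M)$ in $\dot H^1\times L^2$, and $(F,G)$ is $O(\lambda\mathcal M)$ in $L^1(I';\dot H^1\times L^2)$. Theorem A.1 and Duhamel's formula give
$$\|z\|_{L^q(I';L^\infty)}\lesssim\lambda^{\frac d2-\frac1q}\mathcal M.$$
Summing the $q$-th powers yields $\|z\|_{L^q(I;L^\infty)}\lesssim\lambda^{\frac d2-\frac2{3q}}\mathcal M=\lambda^{s-1}\mathcal M$. ∎

## References

[1] L. Andersson, H. Zhang, Well-posedness for rough solutions of the 3D compressible Euler equations, arXiv:2208.10132.

[2] H. Bahouri, J.-Y. Chemin, Équations d'ondes quasilinéaires et estimations de Strichartz, *Amer. J. Math.* 121 (1999).

[3] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

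[4] G.-Q. Chen, F. Huang, H. Tang, S. Zhang, W. Zou, Well-posedness and asymptotic decay of solutions to the three-dimensional Euler equations with damping, arXiv:2502.12457.

[5] T. Crin-Barat, R. Danchin, Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit, *Math. Ann.* 386 (2023).

[6] T. Crin-Barat, Z. Song, The compressible Euler system with damping in hybrid Besov spaces: global well-posedness and relaxation limit, arXiv preprint, February 2026.

[7] B. Dahlberg, C. Kenig, Non-negative solutions of the porous medium equation, *Comm. Partial Differential Equations* 9 (1984).

[8] M. Disconzi, C. Luo, G. Mazzone, J. Speck, Rough sound waves in 3D compressible Euler flow with vorticity, arXiv:1909.02550.

[9] T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, *Arch. Ration. Mech. Anal.* 58 (1975).

[10] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

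[11] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[12] H. Lindblad, Counterexamples to local existence for quasilinear wave equations, *Math. Res. Lett.* 5 (1998).

[13] Y. Meyer, Remarques sur un théorème de J.-M. Bony, *Rend. Circ. Mat. Palermo*, Suppl. 1 (1981).

[14] Y.-J. Peng, Global large smooth solutions for isothermal Euler equations with damping and small parameter, *J. Funct. Anal.* (2024).

[15] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).

[16] Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, *Hokkaido Math. J.* 14 (1985).

[17] T. Sideris, B. Thomases, D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, *Comm. Partial Differential Equations* 28 (2003).

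[18] H. Smith, C. Sogge, On Strichartz and eigenfunction estimates for low regularity metrics, *Math. Res. Lett.* 1 (1994).

[19] H. Smith, D. Tataru, Sharp counterexamples for Strichartz estimates for low regularity wave equations, *Math. Res. Lett.* 9 (2002).

[20] H. Smith, D. Tataru, Sharp local well-posedness results for the nonlinear wave equation, *Ann. of Math.* 162 (2005).

[21] D. Tataru, Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III, *J. Amer. Math. Soc.* 15 (2002), 419–442.

[22] Q. Wang, Rough solutions of the 3-D compressible Euler equations, arXiv:1911.05038.

[23] H. Zhang, Improved local well-posedness in Sobolev spaces for two-dimensional compressible Euler equations, arXiv:2512.08581.

[24] J. Zhang, Y. Sui, X. Li, The global well-posedness of the multi-dimensional compressible Euler system with damping in the $L^p$ critical Besov spaces for $p<2$, arXiv:2602.22550.
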